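\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Nc}{\mathcal N}
\newcommand{\DF}{\mathfrak D}
\newcommand{\kb}{\mathbf k}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
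\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Toeplitz operators with closed range]{Toeplitz projections and Toeplitz operators with closed range: Fock space case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By the finite rank theorem, a nonzero Toeplitz operator with bounded symbol in the Fock space $\Fc^2(\C)$ cannot have a finite-dimensional range. We prove that its range, if closed, must fill more than half of the space: the kernel has upper Beurling density less than $1/2$. Every smaller density occurs. No symmetry, smoothness or decay of the symbol is assumed, and Fock-Carleson measures that are uniformly small on small disks are admitted as well.

It follows that $0$ and $I$ are the only idempotent Toeplitz operators, that the product of two nonzero Toeplitz operators with closed range is never zero, and that the scalars form the only nonzero $C^*$-algebra consisting of Toeplitz operators with bounded symbols. We also prove that a self-adjoint Toeplitz operator with non-constant symbol has infinite spectrum. The proofs combine subharmonicity of operator determinants with the integrality of the Chern number.
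\end{abstract}
\maketitle

\section{Introduction}

A basic question on Toeplitz operators in a space of analytic functions is which operators they can be. For the Fock space, Rozenblum and Vasilevski \cite{RV} collected simple operators that are not Toeplitz in the classical sense, and made them Toeplitz by admitting singular symbols and sesquilinear forms. Their extended class is a $^*$-algebra. How much the classical symbols really exclude has been known only in special situations.

Two such situations appear in \cite{RV}. The first one is that of finite rank. Luecking \cite{Lue} proved that a compactly supported measure generates a finite rank operator only if it is a finite sum of point masses. This was extended to distributions in \cite{AR}, and Borichev and Rozenblum \cite{BR} showed that a function of moderate growth, with arbitrary support, never generates a nonzero finite rank operator. The second situation is that of rotational symmetry: by a theorem of Bauer and Le \cite{BL}, a non-trivial \emph{radial} projection has no bounded symbol.

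To our knowledge, it has remained open whether a projection of infinite rank and corank, without symmetry, can have a bounded symbol. In the Hardy space this is excluded by the zero product theorem of Brown and Halmos \cite{BH}. In the Fock space zero products do occur. Bauer and Le \cite{BL} found one with three bounded radial symbols, and Qin \cite{Qin} recently found one with two bounded symbols in $\C^n$, $n\ge2$; the case of two bounded symbols in $\C$ is not decided there. The criterion of \cite{LLZ} tests whether an operator with a known kernel function has a bounded symbol, but it does not say whether any projection passes the test.

In this paper we settle the question for $\Fc^2(\C)$, by finding the exact bound for the size of the kernel of a Toeplitz operator with closed range. The size of a closed subspace $M\subset\Fc^2(\C)$, with an orthonormal basis $\{f_j\}$, is measured by its upper Beurling density
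\begin{equation}\label{eq:density}
\DF(M)=\limsup_{R\to\infty}\ \sup_{a\in\C}\ \frac1{\pi R^2}\int_{|z-a|<R}\sum_j|f_j(z)|^2e^{-|z|^2}dV(z),
\end{equation}
where $dV$ is the Lebesgue measure. The whole space has density $1$, and so does any subspace of finite codimension. Our main result (Theorem \ref{th:main}) is the following.

\smallskip
\emph{If $a\in L_\infty(\C)$ is not zero and $T_a$ has closed range, then $\DF(\ker T_a)<\frac12$.}
\smallskip

Every value in $[0,\frac12)$ is attained (Example \ref{ex:sharp}). The theorem contains the finite rank theorem for bounded symbols. It implies that \emph{the only idempotent Toeplitz operators are $0$ and $I$} and that \emph{the zero product theorem holds for two factors with closed range} (Corollary \ref{cor:zero}). In contrast with the class introduced in \cite{RV}, the classical Toeplitz operators contain no nonzero $C^*$-algebra except the scalars (Corollary \ref{cor:algebra}). The method gives one more result (Theorem \ref{th:finite}): \emph{a normal Toeplitz operator with finite spectrum has a constant symbol}. Except for Corollary \ref{cor:algebra}, these results hold for all Fock-Carleson measures that are uniformly small on small disks, while point masses must be excluded (Example \ref{ex:atoms}).

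The proof has two parts. In Section \ref{se:holes} we show that the symbol of an operator with closed range cannot be weakly small on arbitrarily large disks. Such a disk would leave room for the pole of an analytic weight, and Jensen's inequality for a Fredholm determinant would then contradict the cancellation produced by the weight. This reduces the problem to stationary families of symbols. In Sections \ref{se:chern} and \ref{se:det} we conjugate such a family by $e^{y\cdot z}$ and study the logarithm of its determinant per unit area as a function of $y\in\R^2$. The Laplacian of this function is bounded from below in terms of Chern numbers. Since these are integers, a range of density at most $\frac12$ would make the determinant grow as fast as it does for point masses.

Several tools are borrowed. Determinants were brought into the finite rank problem by Luecking \cite{Lue}. Conjugation by growing exponentials is the method of Thomas \cite{Tho}, and the subharmonicity of determinants in von Neumann algebras is due to Brown \cite{Bro}. The integrality of the Chern number of a stationary projection with finite second moment is a theorem of Bellissard, van Elst and Schulz-Baldes \cite{BES}; we include a proof in the form we need. Bounds of the Chern number by the second moment are familiar in band theory \cite{Roy}, as is the absence of flat bands with nonzero Chern number in periodic lattice models of finite range \cite{CMST}.

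\section{Symbols and limits of their shifts}\label{se:symbols}

We write $dz=\pi^{-1}dV(z)$, so that the open disk $\D(a,r)$ has measure $r^2$, and $L_2=L_2(\C,dz)$. The real coordinate functions are $x_1,x_2$, and $y\cdot z$ is the real scalar product in $\C=\R^2$. Multiplying entire functions by $e^{-|z|^2/2}$, we identify the Fock space $\Fc^2$ with a closed subspace of $L_2$. The orthogonal projection $\Pi$ onto it has the kernel
\[
\Pi(z,w)=e^{z\bar w-|z|^2/2-|w|^2/2},\qquad |\Pi(z,w)|=e^{-|z-w|^2/2}.
\]
We set $\kb_w=\Pi(\cdot,w)$ and $u\otimes v=\langle\cdot,v\rangle u$. Operators in $\Fc^2$ are extended to $L_2$ by zero, and Schatten norms are denoted by $\|\cdot\|_{S_p}$. For $\theta\in L_1$ the operator $\Pi\theta\Pi=\int\theta(w)\,\kb_w\otimes\kb_w\,dw$ is of trace class.

\begin{definition}
A complex Radon measure $\mu$ on $\C$ is called a \emph{diffuse Fock-Carleson measure}, or simply a \emph{symbol}, if
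\[
\varpi_\mu(r)=\sup_{z\in\C}|\mu|(\D(z,r))
\]
is finite for all $r$ and tends to zero as $r\to0$.
\end{definition}

Finiteness of $\varpi_\mu$ is equivalent to the inequality $\int|u|^2d|\mu|\le C\|u\|^2$ for $u\in\Fc^2$, see \cite{IZ}. So the form $\int u\bar v\,d\mu$ defines a bounded Toeplitz operator $T_\mu$ in $\Fc^2$. For $d\mu=a\,dz$, $a\in L_\infty$, this is the classical operator $T_a$. Functions that are uniformly locally in $L_p$, $p>1$, and the arc length on a line are also symbols. The kernel of $T_\mu$ satisfies
\begin{equation}\label{eq:kernel}
T_\mu(z,w)=\int\Pi(z,u)\Pi(u,w)\,d\mu(u),\qquad |T_\mu(z,w)|\le Ce^{-|z-w|^2/4}.
\end{equation}
Since $T_\mu(z,z)$ is the convolution of $\mu$ with a Gaussian, $T_\mu=0$ only if $\mu=0$.

The unitary operators $(W_au)(z)=e^{i\im z\bar a}u(z-a)$ commute with $\Pi$, and
\[
W_a^*T_\mu W_a=T_{\mu_a},\qquad\text{where }\ \mu_a=\mu(\cdot+a).
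\]
We denote by $\Omega(\mu)$ the closure of $\{\mu_a:a\in\C\}$ in the vague topology. It is a compact metrizable space on which $\C$ acts continuously by shifts, and $\varpi_\nu\le\varpi_\mu$ for all $\nu\in\Omega(\mu)$. By \eqref{eq:kernel} and dominated convergence, $T_\nu$ and $T_\nu^*$ are strongly continuous functions of $\nu\in\Omega(\mu)$.

An operator $A$ has closed range exactly when the spectrum of $A^*A$ misses some interval $(0,\gamma)$. In this case $A^+$ denotes its bounded Moore--Penrose inverse, so that $A^+A$ and $AA^+$ are the orthogonal projections onto $\ran A^*$ and $\ran A$. We call $A$ \emph{localized} if it has a continuous kernel with $|A(z,w)|\le C_m(1+|z-w|)^{-m}$ for every $m$. Localized operators form a $^*$-algebra.

\begin{lemma}\label{le:local}
If $A$ is localized and has closed range, then $A^+$ is localized, with bounds depending only on $\gamma$ and on the constants $C_m$.
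\end{lemma}

\begin{proof}
We have $A^+=A^*MAA^*$, where $M=\frac1{2\pi i}\oint\lambda^{-2}(\lambda-AA^*)^{-1}d\lambda$ and the contour surrounds the nonzero spectrum. All iterated commutators of $A$ with $x_1,x_2$ are bounded. Hence the same is true for the resolvent and for $M$. By the Leibniz rule, $A^+$ and each of its iterated commutators is a finite sum of operators $A_1M_1A_2$, with $M_1$ bounded and $A_1,A_2$ localized. Such an operator has a bounded continuous kernel, by the Cauchy inequality.
\end{proof}

\begin{lemma}\label{le:hull}
Let $T_\mu$ have closed range. Then all $T_\nu$, $\nu\in\Omega(\mu)$, have closed range, with the same $\gamma$. The projections $P_\nu=T_\nu^+T_\nu$ are localized uniformly in $\nu$, and $P_\nu(z,z)$ is continuous in $(\nu,z)$. There is $c_0>0$ such that
\begin{equation}\label{eq:core}
\sup_zP_\nu(z,z)>c_0\quad\text{for every nonzero }\nu\in\Omega(\mu).
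\end{equation}
\end{lemma}

\begin{proof}
An open spectral gap survives strong limits of uniformly bounded self-adjoint operators. Thus $P_\nu$ is a fixed continuous function of $T_\nu^*T_\nu$ and is strongly continuous in $\nu$. This gives the continuity of $P_\nu(z,z)=\langle P_\nu\kb_z,\kb_z\rangle$. The localization follows from Lemma \ref{le:local}. Finally, if $\sup_zP_\nu(z,z)\le c_0$, then $|P_\nu(z,w)|\le\min\{c_0,C(1+|z-w|)^{-3}\}$. For small $c_0$ the Schur test gives $\|P_\nu\|<1$, so $P_\nu=0$ and $\nu=0$.
\end{proof}

\section{Operators with closed range have no large holes}\label{se:holes}

\begin{theorem}\label{th:holes}
If $\mu\ne0$ is a symbol and $T_\mu$ has closed range, then $0\notin\Omega(\mu)$.
\end{theorem}

The proof takes the whole section. We suppose that $0\in\Omega(\mu)$ and derive a contradiction.

\subsection{Reduction to a half-plane}
The set $S=\{z:P_\mu(z,z)\ge c_0\}$ is closed and non-empty. Since $0\in\Omega(\mu)$, Lemma \ref{le:hull} gives points $b_n$ with $\dist(b_n,S)\to\infty$. Let $a_n\in S$ be nearest to $b_n$. Along a subsequence, $\mu_{a_n}\to\nu$ and $(b_n-a_n)/|b_n-a_n|\to e$. Then $P_\nu(0,0)\ge c_0$, while $P_\nu(z,z)\le c_0$ for $z\cdot e>0$. By \eqref{eq:core}, every limit of shifts $\nu_a$ with $a\cdot e\to+\infty$ is zero. Replacing $\mu$ by a rotation of $\nu$, we may therefore assume that
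\begin{equation}\label{eq:half}
\mu\ne0,\qquad \mu_a\to0\ \text{ as }\ \re a\to+\infty .
\end{equation}

We write $T=T_\mu$, $P=P_\mu$, $p_z=P(\cdot,z)$. Then $\|p_z\|^2=P(z,z)\le1$ and $P=\int p_z\otimes p_z\,dz$. The function
\[
N(r)=\int_{|z|\le r}P(z,z)\,dz
\]
is continuous, non-decreasing, positive for large $r$, and $N(r)\le r^2$. Maximizing $N(r)/r^3$ over $[r_0,\infty)$, we find arbitrarily large $R$ such that
\begin{equation}\label{eq:peak}
N(tR)\le t^3N(R)\quad\text{for all }t\ge1 .
\end{equation}
Only such $R$ are considered below.

\subsection{An analytic weight}
Fix an integer $k\ge4$ and a smooth function $\phi$ on $\C$ such that
\[
\phi(z)=\frac{12}{k-1}\Big(\frac{12}{4-z}\Big)^{k-1}\quad\text{for }|z-4|\ge1 .
\]
Then $\phi\in L_1\cap L_\infty$, and $\phi'(z)=(12/(4-z))^k$ satisfies
\begin{equation}\label{eq:phi}
|\phi'(z)|\ge2^k\ \text{ for }|z|\le2,\qquad |\phi'(z)|\le(16/|z|)^4\ \text{ for }|z|\ge16 .
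\end{equation}
In the rest of this section, constants $C$ depend only on $\mu$, and constants $C_k$ depend on $k$ as well. For $|\eta|\le1$ we set
\[
\phi_R(z)=R\phi(z/R),\qquad h=\eta\phi_R .
\]
The first derivatives of $h$ are bounded by $C_k$, and the second ones by $C_k/R$. We introduce the operators
\[
A=\Pi e^{-\bar h}Te^h\Pi,\qquad B=T^+AP=(T^+e^{-\bar h}T)(Pe^hP),
\]
the second one acting in $\ran P$. Since $e^{\pm h}-1\in L_1$, both factors of $B$ differ from $P$ by trace class operators. Their determinants in $\ran P$ are entire functions of $\bar\eta$ and of $\eta$, respectively, equal to $1$ at the origin. By Jensen's inequality,
\begin{equation}\label{eq:jensen}
\int_{|\eta|\le1}\log|\det B|\,d\eta\ge0 .
\end{equation}
We are going to show that this integral is negative. The next lemma is the only place where \eqref{eq:half} is used.

\begin{lemma}\label{le:compare}
For fixed $k$, we have $\|A-T_{e^{h-\bar h}\mu}\|\to0$ as $R\to\infty$, uniformly in $|\eta|\le1$.
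\end{lemma}

\begin{proof}
Since $|e^{-\overline{h(u)}+h(v)}|\le e^{C_k|u-v|}$, both kernels are bounded by $C_ke^{-c|z-w|^2}$, with an absolute constant $c>0$. By the Schur test it suffices to show that their difference tends to zero along any sequence $(R_n,\eta_n,z_n,w_n)$ with $R_n\to\infty$ and $z_n-w_n$ bounded.

We conjugate both operators by $W_{z_n}$ and remove their common unimodular factor $\exp(h_n(z_n)-\overline{h_n(z_n)})$. Along a subsequence, $w_n-z_n$ converges, $\mu_{z_n}\to\nu$, and $h_n(z_n+u)-h_n(z_n)$ converges locally uniformly to a function $\ell(u)=\alpha u+\beta\bar u$. By dominated convergence, the two kernels converge locally uniformly to those of
\[
\Pi e^{-\bar\ell}T_\nu e^\ell\Pi\qquad\text{and}\qquad T_{e^{\ell-\bar\ell}\nu}.
\]
If $|z_n/R_n-4|\le1$ for infinitely many $n$, then $\nu=0$ by \eqref{eq:half}, and both limits vanish. Otherwise $\beta=0$. In that case $e^\ell\kb_w\in\Fc^2$ for all $w$, and the two limits coincide by the reproducing property.
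\end{proof}

In particular, $\|B\|\le C$ for all $R$ that are large enough, depending on $k$.

\subsection{Estimates for the determinant}
Let $X=\int_{|z|\le R}p_z\otimes p_z\,dz$. Then $0\le X\le P$ and $\Tr X=N(R)$.

\begin{lemma}\label{le:two}
There are numbers $\varepsilon_k\to0$ such that, for each $k$ and all sufficiently large $R$,
\begin{gather}
\Tr(BB^*-P)\le CN(R)\quad\text{for }|\eta|\le1,\label{eq:first}\\
\int_{|\eta|\le1}\Tr(BXB^*)\,d\eta\le\varepsilon_kN(R).\label{eq:second}
\end{gather}
\end{lemma}

\begin{proof}
We write $B=U+E$, where $U=Pe^{h-\bar h}P$ is a contraction and
\[
E=T^+YP,\qquad Y=e^{-\bar h}Te^h-Te^{h-\bar h}.
\]
We have $\|E\|\le C$ and
\[
|Y(u,v)|\le Ce^{-|u-v|^2/4}\,|h(u)-h(v)|\,e^{|h(u)-h(v)|}.
\]
Let $|z|>32R$. If $|v-z|\le|z|/4$ and $|u-v|\le|z|/4$, then \eqref{eq:phi} gives $|h(u)-h(v)|\le(32R/|z|)^4|u-v|$. The part of the kernel $Y$ with $|u-v|>|z|/4$ defines an operator of norm at most $C_k|z|^{-3}$. The part of $p_z$ outside $\D(z,|z|/4)$ has norm at most $C|z|^{-3}$, and $\|Y\|\le C_k$. Consequently,
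\[
\|Ep_z\|\le C(R/|z|)^4\|p_z\|+C_k|z|^{-3},\qquad |z|>32R .
\]
For $|z|\le32R$ we use $\|Ep_z\|\le C\|p_z\|$. Summing over dyadic annuli with the help of \eqref{eq:peak}, we obtain
\[
\|E\|_{S_1}\le\int\|Ep_z\|\,\|p_z\|\,dz\le CN(R)+C_kR^{-1}.
\]
Since $UU^*\le P$, we have $\Tr(BB^*-P)\le(2+\|E\|)\|E\|_{S_1}$. This proves \eqref{eq:first}.

To prove \eqref{eq:second}, we set
\[
J(t)=\int_{|\eta|\le1}e^{\eta t-\bar\eta\bar t}\,d\eta,\qquad J^*(r)=\sup_{|t|\ge r}|J(t)|.
\]
Then $J^*\le1$ and $J^*(r)\to0$ as $r\to\infty$. For $v\in\Fc^2$,
\[
T_{e^{h-\bar h}\mu}v=\int v(u)e^{h(u)-\overline{h(u)}}\kb_u\,d\mu(u).
\]
Expanding the square of the norm, integrating in $\eta$, and using the inequality $2|v(u)v(w)|\le|v(u)|^2+|v(w)|^2$, we get
\begin{gather*}
\int_{|\eta|\le1}\|T_{e^{h-\bar h}\mu}v\|^2d\eta\le\int|v(u)|^2m(u)\,d|\mu|(u),\\
m(u)=\int e^{-|u-w|^2/2}\,|J(\phi_R(u)-\phi_R(w))|\,d|\mu|(w)\le C.
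\end{gather*}
Let $|u|\le2R$ and $|u-w|\le\sqrt R$. By \eqref{eq:phi} and the Taylor formula, $|\phi_R(u)-\phi_R(w)|\ge2^{k-1}|u-w|$ for large $R$. Thus, for large $R$ and $|u|\le2R$,
\[
m(u)\le\varepsilon_k':=2^{-k}+\inf_{r>0}\big(\varpi_\mu(r)+CJ^*(2^{k-1}r)\big).
\]
Since $\mu$ is diffuse, $\varepsilon_k'\to0$. Now take $v=p_z$ with $|z|\le R$. By localization, $\int_{|u|>2R}|p_z|^2d|\mu|\le CR^{-4}$. Hence
\[
\int_{|z|\le R}\int_{|\eta|\le1}\|T_{e^{h-\bar h}\mu}p_z\|^2d\eta\,dz\le C\varepsilon_k'N(R)+CR^{-2}.
\]
Finally, $\Tr(BXB^*)=\int_{|z|\le R}\|T^+Ap_z\|^2dz$, and \eqref{eq:second} follows from Lemma~\ref{le:compare}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th:holes}]
Let $t>0$. We apply the inequality $\log\det H\le\Tr(H-P)$ to the non-negative operator $H=B(P+tX)B^*$ in $\ran P$. Since $0\le X\le P$, we have $\det(P+tX)\ge(1+t)^{N(R)}$. Therefore
\[
2\log|\det B|\le\Tr(BB^*-P)+t\Tr(BXB^*)-N(R)\log(1+t).
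\]
Integration in $\eta$, together with \eqref{eq:jensen} and Lemma \ref{le:two}, gives
\[
0\le C+t\varepsilon_k-\log(1+t).
\]
This fails if we first choose $t$ large and then $k$ large.
\end{proof}

\section{Stationary projections and their Chern numbers}\label{se:chern}

Let $\Pb$ be a shift invariant ergodic probability measure on $\Omega(\mu)$, and let $\E$ denote the expectation. We denote by $\Nc$ the algebra of essentially bounded measurable families $A=(A_\nu)$ of operators in $L_2$ such that $A_{\nu_a}=W_a^*A_\nu W_a$. We write $A^\perp=1-A$ for a projection $A$. It is standard (see \cite{BES,BGKS}) that $\Nc$ is a von Neumann algebra with the faithful normal semifinite trace
\[
\tau(A)=\E\Tr(\chi A\chi),
\]
where $\chi$ is the indicator of the unit disk. All families in $L_2(\tau)$ considered below have continuous kernels, and
\[
\|A\|_2^2=\tau(A^*A)=\E\int|A(z,0)|^2dz .
\]
For a projection $Q\le\Pi$ in $\Nc$ we have $\tau(Q)=\E\,Q(0,0)\le1$.

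Conjugation by $e^{i\xi\cdot z}$, $\xi\in\R^2$, is an automorphism of $\Nc$ preserving $\tau$. These automorphisms are generated by the commuting derivations $i\nabla_j$, where $\nabla_jA=[x_j,A]$. We define the \emph{energy}
\[
\Ec(A)=\|\nabla_1A\|_2^2+\|\nabla_2A\|_2^2=\E\int|z|^2|A(z,0)|^2dz .
\]
By the Fatou lemma, it is lower semicontinuous on $L_2(\tau)$. For an idempotent $Q$ with finite energy, the \emph{Chern number} is
\[
\ch(Q)=2i\,\tau\big(Q[\nabla_1Q,\nabla_2Q]\big).
\]

\begin{proposition}\label{pr:energy}
Let $Q\le\Pi$ be an orthogonal projection in $\Nc$ with finite energy. Then
\[
\Ec(Q)\ge\max\{\ch(Q),\,2\tau(Q)-\ch(Q)\}.
\]
Moreover, $\ch(\Pi)=1$.
\end{proposition}

\begin{proof}
Let $D=\nabla_1Q-i\nabla_2Q$. The Leibniz rule, obtained from difference quotients converging in $L_2(\tau)$, gives $D=QD+DQ$, that is, $DQ=Q^\perp D$. Since $(\nabla_jQ)^*=-\nabla_jQ$, we have $D^*D-DD^*=2i[\nabla_1Q,\nabla_2Q]$. Hence
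\[
\Ec(Q)=\|Q^\perp D\|_2^2+\|QD\|_2^2,\qquad \ch(Q)=\|Q^\perp D\|_2^2-\|QD\|_2^2 .
\]
It remains to show that $\|Q^\perp D\|_2^2\ge\tau(Q)$. We have $D(z,0)=\bar zq(z)$, where $q=Q(\cdot,0)\in\Fc^2$. If $q=fe^{-|z|^2/2}$, then $\Pi(\bar zq)=f'e^{-|z|^2/2}$. Expansion in monomials shows that $\|\bar zq\|^2-\|\Pi(\bar zq)\|^2=\|q\|^2$. Therefore
\[
\|Q^\perp D\|_2^2\ge\|\Pi^\perp D\|_2^2=\E\|q\|^2=\tau(Q).
\]
For $Q=\Pi$ we have $f=1$, so $\Pi D=0$ and $\ch(\Pi)=1$.
\end{proof}

The next statement is the integrality theorem of \cite{BES} in our setting.

\begin{proposition}\label{pr:integer}
Under the assumptions of Proposition \ref{pr:energy}, $\ch(Q)\in\Z$.
\end{proposition}

\begin{proof}
Take a smooth map $n=(n_1,n_2,n_3)$ of $\C$ to the unit sphere, constant outside a compact set and of degree one, so that $\int n\cdot(\partial_1n\times\partial_2n)\,dz=4$. Let $n_j^R(z)=n_j(z/R)$ and $\mathbf n=\sum n_j^R\sigma_j$, where $\sigma_j$ are the Pauli matrices. Then $\mathbf n^2=1$. For fixed $\nu$ we consider, on $\ran Q\otimes\C^2$, the operators
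\[
B=Q\mathbf nQ,\qquad H=Q^\perp\mathbf nQ=Q^\perp[\mathbf n,Q],\qquad 1-B^2=H^*H .
\]
Since $\int|n_j^R(w+z)-n_j^R(w)|^2dw\le C|z|^2$, we have
\begin{equation}\label{eq:HS}
\E\|[n_j^R,A]\|_{S_2}^2\le C\Ec(A)\quad\text{uniformly in }R .
\end{equation}
In particular, $H$ is Hilbert--Schmidt almost surely.

Put $\sgn0=1$. For $|\lambda|\le1$,
\[
\big|\sgn\lambda-\lambda-\tfrac12\lambda(1-\lambda^2)\big|\le(1-\lambda^2)^2,
\]
so $\sgn B-B$ is of trace class. The difference of $B$ and the symmetry $Q\mathbf n(\infty)$ is of trace class as well, because $Q\le\Pi$. Its trace is zero, because the Pauli matrices are traceless. A trace class difference of two orthogonal projections has integer trace \cite{ASS}. Hence $\Tr(\sgn B-B)\in2\Z$, and the number $I_R=\frac14\Tr(BH^*H)$ satisfies
\begin{equation}\label{eq:near}
\dist(I_R,\Z)\le\tfrac12\|H\|_{S_4}^4 .
\end{equation}
The trace of $\sigma_j\sigma_k\sigma_l$ is $2i\epsilon_{jkl}$, where $\epsilon_{jkl}$ is the alternating symbol. Thus
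\begin{equation}\label{eq:IR}
I_R=-\frac i2\sum_{j,k,l}\epsilon_{jkl}\Tr\big(n_j^RQ[n_k^R,Q][n_l^R,Q]\big).
\end{equation}

Let $\psi$ be a continuous, compactly supported, positive definite function with $\psi(0)=1$. Let $Q_r$ have the kernel $\psi((z-w)/r)Q(z,w)$. It is an average of unitary conjugates of $Q$, so $\|Q_r\|\le1$. By dominated convergence, $\Ec(Q-Q_r)\to0$ as $r\to\infty$. The Schur test gives $\|[n_j^R,Q_r]\|\le C_r/R$. We apply \eqref{eq:HS} and the inequality $\|Y\|_{S_4}^4\le\|Y\|^2\|Y\|_{S_2}^2$ to the commutators with $Q_r$ and with $Q-Q_r$, and find
\[
\limsup_{R\to\infty}\E\|H\|_{S_4}^4\le C\Ec(Q-Q_r).
\]
Since $r$ is arbitrary, $\E\|H\|_{S_4}^4\to0$.

Now replace $Q$ by $Q_r$ in both commutators in \eqref{eq:IR}. By \eqref{eq:HS}, the error in $L_1(\Pb)$ is at most $C(\Ec(Q)\Ec(Q-Q_r))^{1/2}$. Each new trace is an absolutely convergent triple integral over points at mutual distances $O(r)$, situated in a disk of radius $O(R)$. By the Taylor formula it equals
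\[
\sum_{a,b=1}^2R^{-2}\int(n_j\,\partial_an_k\,\partial_bn_l)(z/R)\;(Q\,\nabla_aQ_r\,\nabla_bQ_r)(z,z)\,dz+O_r(R^{-1}).
\]
The last factor under the integral is a bounded stationary function of $z$. By the mean ergodic theorem, the modified sum \eqref{eq:IR} converges in $L_1(\Pb)$ to $-2i\,\tau(Q[\nabla_1Q_r,\nabla_2Q_r])$ as $R\to\infty$. Letting $r\to\infty$, we obtain $\E|I_R+\ch(Q)|\to0$. Together with \eqref{eq:near}, this proves the statement.
\end{proof}

\section{Exponential weights and the determinant\\ per unit area}\label{se:det}

In this section $\mu\ne0$ is a symbol such that $T_\mu$ has closed range, and $\Pb$ is an ergodic measure on $\Omega(\mu)$. We write $T=(T_\nu)\in\Nc$ and
\[
\rho=\tau(T^+T)=\E\,P_\nu(0,0).
\]
By Theorem \ref{th:holes}, no $P_\nu$ is zero. Hence $0<\rho\le1$.

For $y\in\R^2$, let $T(y)$ be the family with kernels $e^{y\cdot(z-w)}T_\nu(z,w)$. By \eqref{eq:kernel}, $T(y)$ extends to an entire function on $\C^2$ with values in $\Nc\cap L_2(\tau)$. Its partial derivatives are $\nabla_jT(y)$, and $T(y+i\xi)=e^{i\xi\cdot z}T(y)e^{-i\xi\cdot z}$.

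Let $Q(y)$ and $P(y)$ be the orthogonal projections onto the closures of the ranges of $T(y)$ and $T(y)^*$. Regarding $y$ as a complex number, we have $e^{y\cdot z}=e^{\bar yz}e^{-i\im\bar yz}$. So the range of $T(y)$ lies in $e^{-i\im\bar yz}\Fc^2$, and that of $T(y)^*$ lies in $e^{i\im\bar yz}\Fc^2$. Conjugation by these unimodular exponentials does not change $\tau$, $\Ec$ or $\ch$. Therefore Propositions \ref{pr:energy} and \ref{pr:integer} apply to $Q(y)$ and $P(y)$.

\begin{proposition}\label{pr:key}
We have $\rho>\frac12$. Moreover, for some $y$, at least one of the projections $Q(y)$, $P(y)$ has finite energy and Chern number $1$.
\end{proposition}

\begin{proof}
\emph{Step 1: convexity.} Let $A$ be a holomorphic function of one variable with values in $\Nc\cap L_2(\tau)$. Put $K=(1+A^*A)^{-1}$ and $L=(1+AA^*)^{-1}$. Then $\partial\,\tau\log(1+A^*A)=\tau(KA^*A')$. Differentiating again and using $1-AKA^*=L$, we get
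\begin{equation}\label{eq:levi}
\bar\partial\partial\,\tau\log(1+A^*A)=\|L^{1/2}A'K^{1/2}\|_2^2 .
\end{equation}
We apply this to $A=e^sT(y)$ on complex lines in the space of $(y,s)$. The function
\[
\Phi(y,s)=\tau\log\big(1+e^{2s}T(y)^*T(y)\big)
\]
is thus the restriction to $\R^3$ of a plurisubharmonic function that does not depend on the imaginary parts of its arguments. Hence it is convex.

By the spectral theorem, $\Phi(y,s)/(2s)\to\tau(P(y))$ as $s\to+\infty$. For a finite convex function this limit does not depend on $y$. With the polar decomposition of $T(y)$, this gives
\begin{equation}\label{eq:rank}
\tau(Q(y))=\tau(P(y))=\rho\quad\text{for all }y .
\end{equation}
Consequently, the convex functions $\Phi(y,s)-2\rho s$ decrease, as $s\to+\infty$, to
\[
\Phi(y)=\tau\big(P(y)\log T(y)^*T(y)\big).
\]
Since the range of $T$ is closed, $\Phi(0)\ge\rho\log\gamma>-\infty$. The inequality $2\Phi(0)\le\Phi(y)+\Phi(-y)$ shows that $\Phi$ is finite everywhere. So $\Phi$ is convex and continuous, and the convergence is locally uniform.

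\emph{Step 2: a lower bound for the Laplacian.} With $A=e^sT(y)$, formula \eqref{eq:levi} gives
\[
\Delta_y\Phi(y,s)=4\sum_{j=1}^2\|Z_j\|_2^2,\qquad Z_j=L^{1/2}(\nabla_jA)K^{1/2}.
\]
Let $\Gamma$ be the orthogonal projection onto the graph of $A$ in $L_2\oplus L_2$. Its diagonal entries are $K$ and $1-L$. The isometries
\[
V=\binom1AK^{1/2},\qquad V_\perp=\binom{-A^*}1L^{1/2}
\]
map $L_2$ onto the graph and onto its orthogonal complement. Applying $\nabla_j$ to the identity $\Gamma\binom1A=\binom1A$, we find $V_\perp^*(\nabla_j\Gamma)V=Z_j$. The operator $\nabla_j\Gamma$ is skew-adjoint and off-diagonal with respect to $\Gamma$. Therefore
\[
2\|Z_j\|_2^2=\|\nabla_j\Gamma\|_2^2\ge\|\nabla_j(1-K)\|_2^2+\|\nabla_j(1-L)\|_2^2 .
\]
As $s\to+\infty$, the operators $1-K$ and $1-L$ increase to $P(y)$ and $Q(y)$. By \eqref{eq:rank}, they converge in $L_2(\tau)$. Lower semicontinuity of the energy now gives
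\begin{equation}\label{eq:laplace}
\liminf_{s\to+\infty}\Delta_y\Phi(y,s)\ge2\big(\Ec(P(y))+\Ec(Q(y))\big).
\end{equation}

\emph{Step 3: an upper bound.} By \eqref{eq:kernel},
\[
|T_\nu(z,0)|=e^{-|z|^2/4}\Big|\int e^{-|u|^2+i\im z\bar u}\,d\nu_{z/2}(u)\Big|.
\]
Since $\Pb$ is invariant, $\E|T_\nu(z,0)|^2=e^{-|z|^2/2}b(z)$, where
\[
b(z)=\E\Big|\int e^{-|u|^2+i\im z\bar u}\,d\nu(u)\Big|^2 .
\]
The measures $e^{-|u|^2}d\nu$ have uniformly bounded variation and no atoms. By Wiener's theorem on Fourier transforms of measures, the averages of the bounded function $b$ over the disks $\D(0,R)$ tend to zero. The same is then true for the function
\[
\beta(y)=e^{-2|y|^2}\|T(y)\|_2^2=\int e^{-|z-2y|^2/2}\,b(z)\,dz .
\]
By \eqref{eq:rank} and the concavity of the logarithm, $\Phi(y)\le\rho\log(\|T(y)\|_2^2/\rho)$. In other words,
\begin{equation}\label{eq:upper}
\exp\big(\rho^{-1}\Phi(y)-2|y|^2\big)\le\rho^{-1}\beta(y).
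\end{equation}

\emph{Step 4: conclusion.} Suppose that $\Ec(P(y))\ge2\rho$ and $\Ec(Q(y))\ge2\rho$ for all $y$. The functions $\Delta_y\Phi(y,s)$ are non-negative. So \eqref{eq:laplace} and the Fatou lemma give $\Delta\Phi\ge8\rho$ in the sense of distributions. The left-hand side of \eqref{eq:upper} is then a positive subharmonic function whose averages over $\D(0,R)$ tend to zero. This is impossible.

Hence, for some $y$, one of the two projections has energy less than $2\rho$. Let $d$ be its Chern number. By \eqref{eq:rank} and Proposition \ref{pr:energy},
\[
\max\{d,\,2\rho-d\}<2\rho,\qquad\text{that is,}\qquad 0<d<2\rho\le2 .
\]
By Proposition \ref{pr:integer}, $d$ is an integer. Thus $d=1$ and $\rho>\frac12$.
\end{proof}

\section{Kernels of Toeplitz operators\\ and non-Toeplitz operators in $\Fc^2(\C)$}

\subsection{The density theorem}
From now on, $\ker$ means the kernel in $\Fc^2$.

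\begin{theorem}\label{th:main}
Let $\mu\ne0$ be a diffuse Fock-Carleson measure, in particular, a nonzero bounded function. If $T_\mu$ has closed range, then $\DF(\ker T_\mu)<\frac12$.
\end{theorem}

\begin{proof}
The projection onto $\ker T_\mu$ is $\Pi-P_\mu$. Choose $a_n\in\C$ and $R_n\to\infty$ that realize the upper limit in \eqref{eq:density}:
\[
R_n^{-2}\int_{\D(a_n,R_n)}\big(1-P_{\mu_a}(0,0)\big)\,da\to\DF(\ker T_\mu).
\]
Consider the images on $\Omega(\mu)$, under $a\mapsto\mu_a$, of the normalized area measures of these disks. Any of their weak limit points is an invariant probability measure. By Lemma \ref{le:hull}, the integral of $P_\nu(0,0)$ against it equals $1-\DF(\ker T_\mu)$.

This integral is a continuous affine function on the compact convex set of invariant probability measures. It attains its minimum at an extreme point, which is an ergodic measure. For that measure, Proposition \ref{pr:key} gives $\frac12<\rho\le1-\DF(\ker T_\mu)$.
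\end{proof}

\begin{corollary}\label{cor:zero}
Let $\mu$ and $\nu$ be symbols.
\begin{enumerate}
\item If $T_\mu$ and $T_\nu$ have closed range and $T_\mu T_\nu=0$, then $\mu=0$ or $\nu=0$.
\item If $T_\mu^2=T_\mu$, then $T_\mu=0$ or $T_\mu=I$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $M=\ran T_\nu$. Then $M\subset\ker T_\mu$ and $\Fc^2\ominus M=\ker T_{\bar\nu}$. The operator $T_{\bar\nu}=T_\nu^*$ has closed range. If both symbols were nonzero, both subspaces would have density less than $\frac12$. But the sum of their densities is at least $1$. This proves (1). For (2), we apply (1) to the Toeplitz operators $T_\mu$ and $I-T_\mu$; idempotents have closed range.
\end{proof}

\begin{corollary}\label{cor:algebra}
A $C^*$-algebra of operators in $\Fc^2$, all of whose elements are Toeplitz operators with bounded symbols, is $\{0\}$ or $\C I$.
\end{corollary}

\begin{proof}
By the closed graph theorem, $\|a\|_{L_\infty}\le C\|T_a\|$ on this algebra. Let $T$ be a self-adjoint element and $\lambda>0$. The spectral projection of $T$ for $(\lambda,\infty)$ is the strong limit of a bounded sequence $T_{a_n}$ in the algebra. A weak$^*$ limit point of the functions $a_n$ is a bounded symbol of this projection. By Corollary \ref{cor:zero}, the projection is $0$ or $I$. The same applies to $-T$, so $T$ is a scalar.
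\end{proof}

\subsection{Operators with finite spectrum}
The density bound alone does not exclude an operator with three eigenvalues, each of density $\frac13$. For this we use the second statement of Proposition \ref{pr:key}.

\begin{theorem}\label{th:finite}
Let $\mu$ be a symbol, and let $T_\mu$ be annihilated by a polynomial with simple roots. Then $\mu$ is a constant multiple of the area measure. In particular, a normal Toeplitz operator with non-constant symbol has infinite spectrum.
\end{theorem}

\begin{proof}
Suppose that the minimal polynomial of $T_\mu$ has roots $\lambda_1,\dots,\lambda_m$ with $m\ge2$. By strong continuity, it annihilates all $T_\nu$, $\nu\in\Omega(\mu)$. Fix an ergodic measure on $\Omega(\mu)$. Lagrange interpolation gives idempotents $E_j\in\Nc$, polynomials in $T$ with $\Pi$ as the unit, such that
\[
T=\sum\lambda_jE_j,\qquad \Pi=\sum E_j,\qquad E_iE_j=0\ \text{ for }i\ne j .
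\]
Their kernels have Gaussian decay.

Let $\mathcal S\subset\Nc$ be the algebra of uniformly localized families. The derivations $\nabla_j$ of $\mathcal S$ commute, and $\tau\circ\nabla_j=0$. So $\tau(A_0(\nabla_1A_1\nabla_2A_2-\nabla_2A_1\nabla_1A_2))$ is a cyclic cocycle on $\mathcal S$. We use the standard fact \cite{Con} that such a cocycle pairs with $K_0(\mathcal S)$. This means that $\ch$ is additive on idempotents whose mutual products vanish, and takes equal values on idempotents of the form $A_1A_2$ and $A_2A_1$. In particular,
\begin{equation}\label{eq:sum}
\sum_j\ch(E_j)=\ch(\Pi)=1 .
\end{equation}

Fix $j$, and put $F=\Pi-E_j$ and $S=T-\lambda_j\Pi$. The symbol $\mu-\lambda_j\,dz$ is nonzero and generates an operator with closed range. Thus Proposition \ref{pr:key} applies to $S$. We have
\[
S=FS=SF,\qquad F=GS=SG,\qquad G=\sum_{i\ne j}(\lambda_i-\lambda_j)^{-1}E_i .
\]
The map $A\mapsto A(y)$, which multiplies kernels by $e^{y\cdot(z-w)}$, is multiplicative on families with Gaussian decay. It preserves $\tau$ and commutes with $\nabla_1,\nabla_2$. Hence $F(y)$ is an idempotent with $\ch(F(y))=\ch(F)$, and it has the same range and the same null space as $S(y)$.

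The projections associated with $S(y)$ are therefore
\[
Q(y)=F(y)F(y)^+,\qquad P(y)=F(y)^+F(y).
\]
The nonzero singular values of an idempotent are at least $1$, so $F(y)^+\in\mathcal S$ by Lemma \ref{le:local}. Since also $Q(y)F(y)=F(y)$ and $F(y)Q(y)=Q(y)$, we obtain
\[
\ch(P(y))=\ch(Q(y))=\ch(F)\quad\text{for all }y .
\]
By Proposition \ref{pr:key}, $\ch(F)=1$, that is, $\ch(E_j)=0$. This holds for every $j$, which contradicts \eqref{eq:sum}.
\end{proof}

\subsection{Sharpness}
For $0<\kappa<1$, let $\Lambda=\sqrt{\pi/\kappa}\,(\Z+i\Z)$, and let $M_\kappa$ be the closed span of $\kb_\lambda$, $\lambda\in\Lambda$. These vectors form a Riesz sequence \cite{SW}. So the operator $S_\kappa=\sum_{\lambda\in\Lambda}\kb_\lambda\otimes\kb_\lambda$ is invertible on $M_\kappa$. It commutes with all $W_\lambda$, $\lambda\in\Lambda$. Hence $M_\kappa$ has the orthonormal basis $W_\lambda e$, where $e=S_\kappa^{-1/2}\kb_0$. The periodic function $\sum|e(z-\lambda)|^2$ has mean value $\kappa$, and therefore
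\[
\DF(M_\kappa)=\kappa,\qquad \DF(\Fc^2\ominus M_\kappa)=1-\kappa .
\]

\begin{example}\label{ex:sharp}\textsf{Every density less than $\frac12$ occurs.}\\
The identity has a kernel of density $0$. Let $0<\kappa<\frac12$, and let $\sigma$ be the Weierstrass function of $\Lambda$. The function
\[
p(z)=|\sigma(z)|^2e^{-\kappa|z|^2}
\]
is $\Lambda$-periodic and vanishes only on $\Lambda$, see \cite{Zhu}. (A function of this kind is used in \cite{Qin} to construct unbounded symbols.) Let $U$ be the multiplication by $\sigma$, acting from the Fock space with reproducing kernel $e^{(1-\kappa)z\bar w}$ to $\Fc^2$. It is bounded. By the maximum principle in small disks around the lattice points, it is bounded from below, and its range consists of all functions in $\Fc^2$ that vanish on $\Lambda$. Thus $UU^*$ has closed range and $\ker UU^*=M_\kappa$. Its Berezin transform $\|U^*\kb_z\|^2$ equals $p(z)$.

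The function $p$ extends from $\R^2$ to an entire function on $\C^2$. The bound $|\sigma(z)|\le Ce^{\kappa|z|^2/2}$ gives $|p(x+iy)|\le Ce^{2\kappa|y|^2}$ for $x,y\in\R^2$. Shifting the contour, we find that the Fourier coefficients of $p$ satisfy $|\hat p(\xi)|\le Ce^{-|\xi|^2/(8\kappa)}$. Since $\kappa<\frac12$, the series
\[
a(z)=\sum_\xi\hat p(\xi)\,e^{|\xi|^2/4}\,e^{i\xi\cdot z}
\]
over the dual lattice defines a real-valued, real-analytic, periodic function. The Berezin transform multiplies $e^{i\xi\cdot z}$ by $e^{-|\xi|^2/4}$. So $T_a$ and $UU^*$ have the same Berezin transform and hence coincide. Thus $T_a$ has closed range and $\DF(\ker T_a)=\kappa$.
\end{example}

\begin{example}\label{ex:atoms}\textsf{Point masses.}\\
The Fock-Carleson measure $\delta_0$ generates the rank one projection $\kb_0\otimes\kb_0$, as noted in \cite{RV}. The measure $\sum_{\lambda\in\Lambda}\delta_\lambda$ generates $S_\kappa$. This operator has closed range, and its kernel has density $1-\kappa$, which can be arbitrarily close to $1$; such kernels are known in physics as flat bands, see, e.g., \cite{IGB}. So the condition $\varpi_\mu(r)\to0$ cannot be omitted in Theorems \ref{th:main} and \ref{th:finite} or in Corollary \ref{cor:zero}.
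\end{example}

\begin{remark}
The constant $\frac12$ is specific to one complex variable. For the symbol $a$ of Example \ref{ex:sharp}, the operator $T_a\otimes T_a$ in $\Fc^2(\C^2)$ is Toeplitz and has closed range, while its kernel has density $1-(1-\kappa)^2$, which can be close to $\frac34$. We do not know whether there are non-trivial Toeplitz projections with bounded symbols in $\Fc^2(\C^n)$, $n\ge2$, or in the Bergman space of the disk.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AR} A. Alexandrov, G. Rozenblum, Finite rank Toeplitz operators: some extensions of D.~Luecking's theorem, J. Funct. Anal. 256 (2009), 2291--2303.

\bibitem{ASS} J. Avron, R. Seiler, B. Simon, The index of a pair of projections, J. Funct. Anal. 120 (1994), 220--237.

\bibitem{BL} W. Bauer, T. Le, Algebraic properties and the finite rank problem for Toeplitz operators on the Segal--Bargmann space, J. Funct. Anal. 261 (2011), 2617--2640.

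\bibitem{BES} J. Bellissard, A. van Elst, H. Schulz-Baldes, The noncommutative geometry of the quantum Hall effect, J. Math. Phys. 35 (1994), 5373--5451.

\bibitem{BR} A. Borichev, G. Rozenblum, The finite rank theorem for Toeplitz operators in the Fock space, arXiv:1303.2996.

\bibitem{BGKS} J.-M. Bouclet, F. Germinet, A. Klein, J. Schenker, Linear response theory for magnetic Schr\"odinger operators in disordered media, J. Funct. Anal. 226 (2005), 301--372.

\bibitem{BH} A. Brown, P. Halmos, Algebraic properties of Toeplitz operators, J. Reine Angew. Math. 213 (1964), 89--102.

\bibitem{Bro} L. G. Brown, Lidskii's theorem in the type II case, in: Geometric Methods in Operator Algebras (Kyoto, 1983), Longman, 1986, 1--35.

\bibitem{CMST} L. Chen, T. Mazaheri, A. Seidel, X. Tang, The impossibility of exactly flat non-trivial Chern bands in strictly local periodic tight binding models, J. Phys. A 47 (2014), 152001.

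\bibitem{Con} A. Connes, Non-commutative differential geometry, Publ. Math. IH\'ES 62 (1985), 41--144.

\bibitem{IGB} M. Ippoliti, S. Geraedts, R. Bhatt, Integer quantum Hall transition in a fraction of a Landau level, arXiv:1711.04688.

\bibitem{IZ} J. Isralowitz, K. Zhu, Toeplitz operators on the Fock space, Integral Equations Operator Theory 66 (2010), 593--611.

\bibitem{LLZ} Z. Lin, Y. Lu, C. Zu, A Fourier criterion for the Toeplitzness of operators on Fock spaces, arXiv:2607.04102.

\bibitem{Lue} D. Luecking, Finite rank Toeplitz operators on the Bergman space, Proc. Amer. Math. Soc. 136 (2008), 1717--1723.

\bibitem{Qin} J. Qin, Zero-product problem for Toeplitz operators on the Fock space, arXiv:2609.20555.

\bibitem{Roy} R. Roy, Band geometry of fractional topological insulators, Phys. Rev. B 90 (2014), 165139.

\bibitem{RV} G. Rozenblum, N. Vasilevski, Toeplitz operators defined by sesquilinear forms: Fock space case, arXiv:1405.5767.

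\bibitem{SW} K. Seip, R. Wallst\'en, Density theorems for sampling and interpolation in the Bargmann--Fock space II, J. Reine Angew. Math. 429 (1992), 107--113.

\bibitem{Tho} L. Thomas, Time dependent approach to scattering from impurities in a crystal, Comm. Math. Phys. 33 (1973), 335--343.

\bibitem{Zhu} K. Zhu, Analysis on Fock Spaces, Graduate Texts in Mathematics 263, Springer, 2012.

\end{thebibliography}

\end{document}
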